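\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{\sc Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof that Nikishin systems are perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
U. Fidalgo Prieto and G. L\'opez Lagomasino proved that Nikishin systems are perfect by transforming the generating measures until the components of the multi-index decrease. We give a short proof in which the multi-index is treated as it stands. The Cauchy transforms of the system form a triangular matrix, and Sylvester's determinant identity gives the jump of a quotient of two of its minors. This one formula shows that the minors in the first rows have no zeros, and then bounds the number of zeros of every linear form. The AT property and mixed type perfectness follow for all multi-indices.
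\end{abstract}

\maketitle

{\it A.M.S. Subject Classification.} Primary: 30E10, 42C05; Secondary: 41A21.

\section{Introduction}

\subsection{Some history.}
In Mahler's terminology \cite{Mah}, a system of functions is perfect when its Hermite--Pad\'e polynomials have the largest possible degrees for every multi-index. In 1980, Nikishin \cite{Nik} introduced the systems of Markov functions that bear his name and established this maximality near the diagonal. Driver and Stahl \cite{DS} reached all multi-indices with $n_k\le n_j+1$ for $j<k$, and settled the case of two measures. Further multi-indices were added in \cite{BBFL} and \cite{FIL}, and three measures were treated in \cite{FL0}.

The general problem was solved by Fidalgo Prieto and L\'opez Lagomasino \cite{FL}, who extended their method to unbounded and touching supports in \cite{FL2}. They construct a new Nikishin system in which the largest component of the multi-index comes first \cite[Lemma 2.3]{FL}. The construction takes several families of identities for products and quotients of Cauchy transforms, followed by a long branching induction. The survey \cite{Lop} gives the proof only for decreasing components, because of the complexity of the general case. For two measures there is also an approach through multiple integrals; see \cite{Koz} and the references there. We know of no proof other than that of \cite{FL,FL2} which covers all multi-indices and any number of measures. The purpose of this note is to give a short one.

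\subsection{Markov functions and linear forms.}
For a compact interval $\Delta\subset\R$, let $\mathcal{M}(\Delta)$ be the set of finite Borel measures of constant sign whose support is infinite and has convex hull $\Delta$. The interior of $\Delta$ in $\R$ is $\Delta^\circ$, and the Cauchy transform of a measure $s$ is
\[ \widehat{s}(z)=\int\frac{ds(x)}{z-x}. \]

\subsubsection{Nikishin systems.}
\begin{defi}
Let $\sigma_j\in\mathcal{M}(\Delta_j)$, $j=1,\ldots,m$, where $\Delta_j\cap\Delta_{j+1}=\emptyset$ for $j<m$. Put
\[ s_{k,k}=\sigma_k,\qquad ds_{j,k}=\widehat{s}_{j+1,k}\,d\sigma_j,\qquad 1\le j<k\le m. \]
Then $\mathcal{N}(\sigma_1,\ldots,\sigma_m)=(s_{1,1},\ldots,s_{1,m})$ is the Nikishin system generated by these measures.
\end{defi}

Each $s_{j,k}$ belongs to $\mathcal{M}(\Delta_j)$. We set $\Delta_{m+1}=\emptyset$, $\widehat{s}_{j+1,j}\equiv1$, and $\widehat{s}_{j+1,k}\equiv0$ for $k<j$. Given $\n=(n_0,\ldots,n_m)\in\Z_+^{m+1}$, write $|\n|=n_0+\cdots+n_m$. A {\bf form of index} $\n$ is a function
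\[ \LL=p_0+\sum_{k=1}^m p_k\widehat{s}_{1,k},\qquad \deg p_k\le n_k-1, \]
where the $p_k$ are real polynomials, not all zero, and $\deg 0=-1$. The functions $1,\widehat{s}_{1,1},\ldots,\widehat{s}_{1,m}$ are an {\bf AT system} on an interval if, for every $\n$, each form of index $\n$ has at most $|\n|-1$ zeros there. Zeros are always counted with multiplicity.

\subsubsection{Mixed type systems.}
Take two Nikishin systems $\mathcal{N}(\sigma_1^i,\ldots,\sigma_{m_i}^i)$, $i=1,2$, with $m_i\ge0$, and mark their measures and intervals with the superscript $i$. Let $\sigma_0\in\mathcal{M}(\Delta_0)$, where $\Delta_0$ meets neither $\Delta_1^1$ nor $\Delta_1^2$. Let $\widehat{\mathbb{S}}$ be the matrix with entries
\[ f_{j,k}(z)=\int\frac{\widehat{s}^{\,2}_{1,j}(x)\,\widehat{s}^{\,1}_{1,k}(x)}{z-x}\,d\sigma_0(x),\qquad 0\le j\le m_2,\quad 0\le k\le m_1. \]
For $\n=(\n_1;\n_2)\in\Z_+^{m_1+1}\times\Z_+^{m_2+1}$ with $|\n_1|=|\n_2|+1$, one looks for a nonzero vector of polynomials $\mathbb{A}_{\n}=(a_0,\ldots,a_{m_1})$ such that
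\begin{itemize}
\item[a)] $\deg a_k\le n_{1,k}-1$ for $k=0,\ldots,m_1$;
\item[b)] for $j=0,\ldots,m_2$, the function $\sum_k a_kf_{j,k}$ is a polynomial plus $\OO(z^{-n_{2,j}-1})$ as $z\to\infty$.
\end{itemize}
These are $|\n_2|$ homogeneous linear equations in $|\n_2|+1$ unknowns, so a solution exists.

\begin{defi}
The matrix $\widehat{\mathbb{S}}$ is {\bf mixed type perfect} if, for all such $\n$, every solution has $\deg a_k=n_{1,k}-1$ for $k=0,\ldots,m_1$.
\end{defi}

The cases $m_2=0$ and $m_1=0$ are type I and type II perfectness of a Nikishin system with first measure $\sigma_0$.

\subsection{Statement of the results.}
We prove Theorems 1.1 and 1.2 of \cite{FL}.

\begin{teo}\label{teo:1}
Every form $\LL$ of index $\n\in\Z_+^{m+1}$ has at most $|\n|-1$ zeros in $\C\setminus\Delta_1$. In particular, $(1,\widehat{s}_{1,1},\ldots,\widehat{s}_{1,m})$ is an AT system on each interval disjoint from $\Delta_1$.

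The same bound holds in $\overline{\C}\setminus\Delta_1$ when $\infty$ is given the multiplicity $r\ge0$ defined by
\[ \LL(z)=z^{N-1-r}(c+o(1)),\qquad c\ne0,\qquad N=\max\{n_0,n_1-1,\ldots,n_m-1\}. \]
\end{teo}

A convention at $\infty$ is needed, as the form $\widehat{s}_{1,1}$ of index $(0,1)$ shows. When $N\ge1$, the number $r$ is at least the ordinary order of vanishing at $\infty$, so the bound also holds with the ordinary count.

\begin{teo}\label{teo:2}
The matrix $\widehat{\mathbb{S}}$ is mixed type perfect, and each $\mathbb{A}_{\n}$ is unique up to a constant factor.
\end{teo}

The proof eliminates $p_0,\ldots,p_m$ one at a time, in decreasing order of the $n_k$. After each elimination what remains is a determinant. Its zeros are counted after dividing by a minor of the matrix $(\widehat{s}_{j+1,k})$, and the same step shows that these minors do not vanish. No auxiliary Nikishin system and no inverse measure is constructed. Accordingly, we do not reprove the reordering theorem \cite[Theorem 1.3]{FL} or the asymptotic results based on it.

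Several ingredients are borrowed. Lemma \ref{lem:cauchy}(b) is the usual counting argument for decreasing components; compare \cite{DS} and \cite[Lemma 2.2]{FL}. Dividing by the function with the largest index is the starting point of \cite[Lemma 2.3]{FL}, and Theorem \ref{teo:2} is deduced from Theorem \ref{teo:1} essentially as in that paper. Minors of Riemann--Hilbert matrices were used for Nikishin systems on star-like sets in \cite{DL}. Three-term relations between minors are standard in total positivity \cite{FZ}, and (\ref{eq:key}) below is an analogue, for jumps, of the Wronskian relations in \cite{MV}. What we have not found elsewhere is Lemma \ref{lem:minors} and its use in Lemma \ref{lem:count}. The proofs rely on no previous result about Nikishin systems.

\section{Proof of Theorems \ref{teo:1} and \ref{teo:2}}

Let $\HH=\{z:\im z\ge0\}$ be the {\it closed} upper half plane. Denote by $\mathcal{C}(\Delta)$ the class of functions that are continuous and of at most polynomial growth on $\HH$, holomorphic in its interior, and real on $\R\setminus\Delta^\circ$. Such a function extends by reflection to a holomorphic function in $\C\setminus\Delta$. Its values on $\Delta$ are always the limits from above.

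\begin{lemma}\label{lem:cauchy}
Let $\varphi\in\mathcal{C}(\Delta)$.
\begin{itemize}
\item[(a)] If $\varphi=\OO(1/z)$ at $\infty$ and $\im\varphi$ has no zeros in $\Delta^\circ$, then $\varphi$ has no zeros in $\HH$ and $\lim_{z\to\infty}z\varphi(z)\ne0$.
\item[(b)] Suppose that $\varphi=\OO(z^{n-1})$ at $\infty$, $n\in\Z_+$, and that $\im\varphi=gh$ on $\Delta$. Here $g$ is real, continuous and without zeros in $\Delta^\circ$, while $h$ is holomorphic near $\Delta$, real on $\Delta$, and has $\nu<\infty$ zeros on $\Delta$. Then $\varphi$ has at most $n+\nu$ zeros in $\C\setminus\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\psi\in\mathcal{C}(\Delta)$ is $\OO(1/z)$, Cauchy's formula on a contour shrinking to $\Delta$ gives
\begin{equation}\label{eq:cauchy}
\psi(z)=-\frac1\pi\int_\Delta\frac{\im\psi(x)}{z-x}\,dx,\qquad z\in\C\setminus\Delta.
\end{equation}

(a) Take $\psi=\varphi$. The density has a fixed sign, so $\lim z\varphi(z)\neq0$, and $\im\varphi(z)\ne0$ for $\im z>0$. For real $z\notin\Delta^\circ$ the integrand has a fixed sign, so $\varphi(z)\ne0$; at the end points, (\ref{eq:cauchy}) holds by monotone convergence. On $\Delta^\circ$ we have $\im\varphi\ne0$ by hypothesis.

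(b) Let $q$ be the monic polynomial of degree $\nu$ with the same zeros as $h$ on $\Delta$, so that $qh$ does not change sign there. Suppose that $\varphi$ has more than $n+\nu$ zeros in $\C\setminus\Delta$. They are symmetric with respect to $\R$. Hence there is a real polynomial $W$ of degree greater than $n+\nu$, without zeros on $\Delta$, such that $\psi=q\varphi/W\in\mathcal{C}(\Delta)$. Then $\psi=\OO(1/z^2)$, and (\ref{eq:cauchy}) forces $\int_\Delta\im\psi\,dx=0$. But $\im\psi=gqh/W$ does not change sign and is not identically zero.
\end{proof}

Theorem \ref{teo:1} is trivial for $m=0$, so let $m\ge1$. Consider the matrix
\[ Y=\big(\widehat{s}_{j+1,k}\big)_{j,k=0}^m=
\begin{pmatrix}
1&\widehat{s}_{1,1}&\widehat{s}_{1,2}&\cdots&\widehat{s}_{1,m}\\
0&1&\widehat{s}_{2,2}&\cdots&\widehat{s}_{2,m}\\
\vdots&&\ddots&&\vdots\\
0&0&\cdots&0&1
\end{pmatrix},
\]
with rows $y_0,\ldots,y_m$. If $e_0,\ldots,e_m$ are the unit column vectors, the definition of a Nikishin system reads
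\begin{equation}\label{eq:rows}
y_m=e_m^t,\qquad y_{k-1}(z)=e_{k-1}^t+\int\frac{y_k(x)\,d\sigma_k(x)}{z-x},\qquad k=1,\ldots,m.
\end{equation}

Call the system {\bf Lipschitz} if $d\sigma_k=w_k\,dx$ for each $k$, where $w_k$ is a Lipschitz function on $\R$ that is nonzero exactly on $\Delta_k^\circ$. {\it In Lemmas \ref{lem:jump}--\ref{lem:count} the system is assumed to be Lipschitz.} A limit will remove this assumption.

We use the Plemelj--Privalov theorem \cite[Chapter 2]{Mus}: if $f$ is real, Lipschitz and compactly supported on $\R$, then $\int f(x)(z-x)^{-1}dx$ extends continuously from $\im z>0$ to $\HH$, with imaginary part $-\pi f$ on $\R$. The row $y_k$ is holomorphic near $\Delta_k$ and real on it, so the theorem applies to $f=y_kw_k$. Thus $Y$ is continuous on $\HH$, and
\begin{equation}\label{eq:conj}
\overline{y_{k-1}}=y_{k-1}+2\pi i\,w_k\,y_k\quad\text{on }\R,\qquad k=1,\ldots,m.
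\end{equation}

For column vectors $u_1,\ldots,u_k$ of $m+1$ real polynomials, $0\le k\le m+1$, define the bracket
\[ [u_1,\ldots,u_k]=\det\big(y_{i-1}u_j\big)_{i,j=1}^k, \]
the empty bracket being $1$. Inside a bracket, an index $j$ stands for $e_j$, and a set $J\subset\{0,\ldots,m\}$ stands for the vectors $e_j$, $j\in J$, in increasing order. So $[J]$ is the minor of $Y$ in the first $|J|$ rows and the columns $J$. If $p=(p_0,\ldots,p_m)^t$, then $[p]=\LL$. Since $\det Y=1$, a bracket with $m+1$ arguments is a real polynomial.

\begin{lemma}\label{lem:jump}
Let $1\le k\le m$. Every bracket with $k$ arguments belongs to $\mathcal{C}(\Delta_k)$. If $|J|=k-1$, then
\begin{equation}\label{eq:key}
\im\big([J,v]\,\overline{[J,u]}\big)=-\pi\,w_k\,[J]\,[J,u,v]\qquad\text{on }\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a bracket with $k$ arguments, and let $B'$ be the same determinant with $y_{k-1}$ replaced by $y_k$. We claim that
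\[ \overline{B}=B+2\pi i\,w_kB'\qquad\text{on }\R. \]
By (\ref{eq:conj}), conjugation adds to each row a multiple of the next one. Where $w_k=0$, these are row operations within the first $k$ rows, and $\overline B=B$. Where $w_k\ne0$, we have $k=1$ or $w_{k-1}=0$. The operations on the first $k-1$ rows then involve only those rows and leave the determinant unchanged, while the last row contributes $2\pi i\,w_kB'$. This proves the claim, and with it $B\in\mathcal{C}(\Delta_k)$.

By the claim, the left side of (\ref{eq:key}) equals
\[ -\pi\,w_k\big([J,u]\,[J,v]'-[J,v]\,[J,u]'\big). \]
The four determinants here are the minors of order $k$ of $[J,u,v]$ that border its leading minor $[J]$. Sylvester's identity \cite[Chapter II, \S3]{Gan} states that the expression in parentheses is $[J]\,[J,u,v]$.
\end{proof}

Consecutive intervals are disjoint, so the two brackets on the right of (\ref{eq:key}) are holomorphic near $\Delta_k$ and real on it. The next lemma allows us to divide by minors. For $I\subset\{0,\ldots,m\}$ put
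\[ d(I)=\#\{i\in I:\ i\ge|I|\}. \]

\begin{lemma}\label{lem:minors}
For every $I\subset\{0,\ldots,m\}$, the minor $[I]$ has no zeros in $\HH$, and $z^{d(I)}[I](z)$ has a finite nonzero limit at $\infty$.
\end{lemma}

Its proof, which uses only Lemmas \ref{lem:cauchy} and \ref{lem:jump}, is in Section \ref{sec:minors}. We first carry out the elimination.

\begin{lemma}\label{lem:count}
Let $J\subset\{0,\ldots,m\}$ and $k=|J|+1$. Let $p=(p_0,\ldots,p_m)^t$ be a vector of real polynomials with $\deg p_j\le n_j-1$ for all $j$, and $p_j\not\equiv0$ for some $j\notin J$. Then $[J,p]$ has at most $\big(\sum_{j\notin J}n_j\big)-1$ zeros in $\C\setminus\Delta_k$.
\end{lemma}

\begin{proof}
We use induction on the number of indices outside $J$. Among them, let $a$ be the smallest one for which $n_a$ is maximal. By Lemma \ref{lem:minors}, the function
\[ \varphi=\frac{[J,p]}{[J,a]}=p_a+\sum_{j\notin J\cup\{a\}}p_j\,\frac{[J,j]}{[J,a]} \]
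has the same zeros as $[J,p]$ in $\C\setminus\Delta_k$. If all the $p_j$ in the sum are zero, then $\varphi=p_a\not\equiv0$ has at most $n_a-1$ zeros, and we are done. This includes the initial case, in which the sum is empty.

Otherwise $k\le m$ and $\varphi\in\mathcal{C}(\Delta_k)$. By Lemma \ref{lem:minors}, the quotient $[J,j]/[J,a]$ is $\OO(z)$ at $\infty$, and it is bounded unless $j<k\le a$. In that exceptional case $n_j\le n_a-1$, by the choice of $a$. Therefore $\varphi=\OO(z^{n_a-1})$. On $\Delta_k$, formula (\ref{eq:key}) gives
\[ \im\varphi=gh,\qquad g=-\frac{\pi\,w_k\,[J]}{|[J,a]|^2},\qquad h=[J,a,p]=\pm[J\cup\{a\},p]. \]
By Lemma \ref{lem:minors}, $g$ has no zeros in $\Delta_k^\circ$. By the induction hypothesis, $h$ has at most $\big(\sum_{j\notin J}n_j\big)-n_a-1$ zeros on $\Delta_k\subset\C\setminus\Delta_{k+1}$. Lemma \ref{lem:cauchy}(b), with $n=n_a$, completes the proof.
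\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teo:1}]
For a Lipschitz system, the bound in $\C\setminus\Delta_1$ is Lemma \ref{lem:count} with $J=\emptyset$.

Now let the system be arbitrary. Each $\sigma_k$ is a weak limit of measures $w_k\,dx$ of the above kind on the same interval. Indeed, approximate $\sigma_k$ by finitely many point masses in $\Delta_k^\circ$, replace each mass by a narrow tent function, and add a low tent with base $\Delta_k$, all with the sign of $\sigma_k$. By (\ref{eq:rows}) and descending induction on $k$, the rows $y_{k-1}$ of the approximating systems converge to those of the given system, uniformly on compact subsets of $\C\setminus\Delta_k$. Keep $p$ fixed. Hurwitz's theorem shows that $\LL$ either has at most $|\n|-1$ zeros in $\C\setminus\Delta_1$ or vanishes identically.

To exclude the second possibility, put $\LL_k=y_kp$, so that $\LL_0=\LL$. By (\ref{eq:rows}), $\LL_{k-1}$ differs by a polynomial from the Cauchy transform of $\LL_k\,d\sigma_k$. If $\LL_{k-1}\equiv0$, this transform is a polynomial vanishing at $\infty$, so the measure $\LL_k\,d\sigma_k$ is zero. Then $\LL_k$ vanishes on the infinite compact set $\supp\sigma_k\subset\C\setminus\Delta_{k+1}$, and hence identically. Thus $\LL\equiv0$ would give $Yp\equiv0$, that is, $p\equiv0$.

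It remains to count $\infty$, and we may assume $r>0$. Fix $t\in\Delta_1$. By the definition of $N$, one of the functions $\mathcal{F}=z^{n_j-1}\widehat{s}_{1,j}$ with $n_j\ge1$ has exact order $z^{N-1}$ at $\infty$. For real $\varepsilon\ne0$, the function $(\LL+\varepsilon\mathcal{F})/(z-t)^{N-1}$ is holomorphic in $\overline{\C}\setminus\Delta_1$ and does not vanish at $\infty$. Its numerator is a form of index $\n$, so it has at most $|\n|-1$ zeros in $\overline{\C}\setminus\Delta_1$. Let $\varepsilon\to0$ and apply Hurwitz's theorem again.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teo:2}]
Put $\A=\sum_{k=0}^{m_1}a_k\widehat{s}^{\,1}_{1,k}$. The function $\sum_ka_kf_{j,k}$ differs by a polynomial from the Cauchy transform of $\widehat{s}^{\,2}_{1,j}\A\,d\sigma_0$. Expanding at $\infty$, we see that b) is equivalent to
\begin{equation}\label{eq:orto}
\int x^\ell\,\widehat{s}^{\,2}_{1,j}(x)\,\A(x)\,d\sigma_0(x)=0,\qquad 0\le\ell<n_{2,j},\quad 0\le j\le m_2.
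\end{equation}
These equations are real, so it is enough to consider real solutions. By Theorem \ref{teo:1}, $\A$ then has finitely many zeros on $\Delta_0$. Let $x_1,\ldots,x_\nu$ be the points of $\Delta_0^\circ$ where it changes sign.

Suppose that $\nu<|\n_2|$. Choose $\n'\le\n_2$ componentwise with $|\n'|=\nu+1$. By linear algebra, the second system has a form $\LL$ of index $\n'$ that vanishes at $x_1,\ldots,x_\nu$. By Theorem \ref{teo:1}, these zeros are simple and $\LL$ has no others on $\Delta_0$. So $\LL\A$ does not change sign on $\Delta_0$ and has finitely many zeros there. Since $\supp\sigma_0$ is infinite, $\int\LL\A\,d\sigma_0\ne0$, contrary to (\ref{eq:orto}). Hence $\nu\ge|\n_2|=|\n_1|-1$.

If $\deg a_k<n_{1,k}-1$ for some $k$, then $\A$ is a form whose index has norm $|\n_1|-1$, and Theorem \ref{teo:1} allows it only $|\n_1|-2$ zeros. So all degrees are maximal. Finally, fix $k$ with $n_{1,k}\ge1$. The coefficient of $z^{n_{1,k}-1}$ in $a_k$ is an injective linear functional on the space of solutions, which is therefore one dimensional.
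\end{proof}

\section{Proof of Lemma \ref{lem:minors}}\label{sec:minors}

Let $k=|I|$. Let $a$ be the least nonnegative integer not in $I$, and let $b=\max I$, with $\max\emptyset=-1$. We use induction on $b-a$, for sets of all sizes at once. The smallest value, $b-a=-1$, occurs exactly when $I=\{0,\ldots,k-1\}$. In that case $[I]=1$ and $d(I)=0$.

For any other $I$ we have $a<k\le b\le m$. Put $J=I\setminus\{b\}$. Removing $b$ lowers the maximum, and inserting $a$ raises the least missing integer. So the induction hypothesis applies to the three sets
\[ J,\qquad J\cup\{a\},\qquad J\cup\{a,b\}. \]
In particular,
\[ \varphi=\frac{[I]}{[J,a]}=\frac{[J,b]}{[J,a]} \]
belongs to $\mathcal{C}(\Delta_k)$, and by (\ref{eq:key})
\[ \im\varphi=-\pi\,w_k\,\frac{[J]\,[J,a,b]}{|[J,a]|^2}\ne0\qquad\text{on }\Delta_k^\circ. \]

The entries of $Y$ are bounded at $\infty$, and those above the diagonal are $\OO(1/z)$. The minor $[I]$ has $d(I)$ columns that lie entirely above the diagonal, so $[I]=\OO(z^{-d(I)})$. Since $a<k\le b$, we have $d(J\cup\{a\})=d(I)-1$, and therefore $\varphi=\OO(1/z)$. By Lemma \ref{lem:cauchy}(a), $\varphi$ has no zeros in $\HH$ and $z\varphi(z)$ has a nonzero limit. Both assertions now follow from $[I]=\varphi\,[J,a]$. \hfill$\Box$

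\begin{rem}
As an illustration, take $m=2$ and $0<n_0<n_1<n_2$. The elimination in Lemma \ref{lem:count} passes through
\[ [p]=\LL,\qquad [2,p]=-p_0\widehat{\sigma}_2-p_1(\widehat{\sigma}_1\widehat{\sigma}_2-\widehat{s}_{1,2}),\qquad [2,1,p]=-p_0. \]
The first two are divided by $[2]=\widehat{s}_{1,2}$ and $[2,1]=\widehat{s}_{1,2}-\widehat{\sigma}_1\widehat{\sigma}_2$, respectively. The minor $[1,2]=-[2,1]$ is the Cauchy transform of $\widehat{\sigma}_1\,d\sigma_2$, which is the product formula in \cite[Lemma 3.1]{FL}. For larger $m$ the minors need not be Cauchy transforms of measures of constant sign, since $d(I)$ may exceed $1$. The proof uses that property only for the quotients $\varphi$ of this section.
\end{rem}

\end{document}
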